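# The Electroweak Crossover and WIMP-FIMP Dark Matter: a Non-perturbative Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroweak symmetry breaking (EWSB) changes the channels through which Higgs portal dark matter is produced, at temperatures where the soft part of the plasma is non-perturbative. We bound this effect in a two-component model in which a $U(1)_X$ gauge boson freezes in and a scalar singlet freezes out. To all orders in the Standard Model and portal couplings, and in either phase, the freeze-in rate differs from the decay rate of a free dark Higgs by at most an explicit multiple of one Euclidean short-distance quantity. With that quantity evaluated at leading order, all interactions below $T=200$ GeV change the yield by less than $0.3\%$ for a 4 TeV dark Higgs, a 400 GeV vector and TeV-size trilinear couplings. For freeze-out we obtain the leading dependence on the Higgs condensate in closed form. The same formulae cover all four orderings of freeze-in, freeze-out and EWSB.

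## 1 Introduction

In the Standard Model (SM), EWSB is a smooth crossover at $T_{\rm EW}\simeq160$ GeV [2]. Dark matter (DM) coupled through the Higgs portal may acquire its abundance near this temperature, either by freezing out (WIMP) or by freezing in (FIMP) [3]. Since $\Omega h^2$ is measured to one percent [4], one would like to know at that level how much EWSB matters.

Bhattacharya, Chakraborti and Pradhan [1] raised this question in a model with a vector FIMP $X$, a scalar WIMP $\phi$ and a dark Higgs $s$. (Freeze-in of $X$ alone was studied in [5].) They switched between two sets of tree-level Boltzmann equations at $T_{\rm EW}$ and analysed two orderings: both abundances fixed before EWSB (bEWSB), or both after it (aEWSB). They found distinct parameter spaces, with $m_\phi\gtrsim4$ TeV in the first case, and also $m_s\gtrsim4$ TeV if $s\to XX$ is open.

More refined treatments of the plasma exist. Temperature-dependent masses and vacuum expectation values are included in [6, 7], and ref. [7] notes that a full description near the transition would probably need the lattice. Most recently, Brirup et al. [8] computed $s$-channel freeze-in from a mediator spectral function with a resummed one-loop self-energy. All these works approximate the real-time spectrum of the plasma. We know of no bound on the resulting error. For freeze-out, Biondini, Eriksson and Laine [9] showed with hard thermal loop resummation that thermal effects on a TeV-scale singlet are very small.

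Our main result is a bound on freeze-in that needs no approximation of the real-time spectrum, eqs. (4.7) and (4.8). It combines three known tools:

- the spectral representation of production rates [10, 8];
- dispersion relations at fixed velocity, due to Leontovich [11];
- moment bounds on integrals of positive spectral functions [12].

What is new is their combination into an explicit inequality for the relic density. As a second result, we compute the coefficient of the Higgs condensate in the WIMP annihilation rate of this model, using the operator product expansion (OPE) as in [13].

Section 2 describes the model and section 3 the possible thermal histories. Freeze-in and freeze-out are treated in sections 4 and 5 and combined in section 6. We conclude in section 7. Appendices A and B contain the proofs and the amplitudes.

## 2 Model

We use the model of [1]. A complex scalar $S=(v_s+s)/\sqrt2$ breaks $U(1)_X$ and gives $m_X=g_Xv_s$. Two $\mathcal Z_2$ symmetries stabilise $X$ and $\phi$. The potential contains

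$$V\supset\mu_H^2H^\dagger H+\lambda_H(H^\dagger H)^2+\tfrac12\lambda_{\phi H}\phi^2H^\dagger H+\lambda_{HS}H^\dagger H|S|^2+\tfrac12\lambda_{\phi S}\phi^2|S|^2 .$$

Freeze-in requires $v_s\sim10^{14}$ GeV. We therefore expand in $1/v_s$ at fixed masses and fixed trilinear couplings

$$\kappa_H=\lambda_{HS}v_s,\qquad\kappa_\phi=\lambda_{\phi S}v_s,\qquad\kappa^2\equiv\kappa_H^2+\tfrac14\kappa_\phi^2 .$$

The terms involving $s$ that matter at leading order are

$$\mathcal L\supset\tfrac12(\partial s)^2-\tfrac12m_s^2s^2-s\left(\kappa_HH^\dagger H+\tfrac12\kappa_\phi\phi^2\right)+\frac{m_X^2}{v_s}\,sX_\mu X^\mu .\tag{2.1}$$

The field $s$ is a gauge singlet, so its correlator has the same meaning in both phases. Its couplings to the bath are super-renormalisable, so it needs no field renormalisation and obeys canonical commutation relations.

In the vacuum, $s$ mixes with the Higgs through $\tan\theta=\kappa_Hv/(m_s^2-m_{h_1}^2)$, where $v=246$ GeV and $m_{h_1}=125$ GeV.

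## 3 Possibilities with $X$ freezing in and $\phi$ freezing out

Each abundance can be fixed before or after $T_{\rm EW}$, which gives four orderings. We treat them together under two assumptions: the initial abundance of $X$ is negligible, and $s$ is in equilibrium with the bath while $X$ is produced.

The second assumption is mild. For $m_s\gg m_{h_1}$, eq. (2.1) gives $\Gamma(s\to HH^\dagger)=\kappa_H^2/(8\pi m_s)$. This exceeds the Hubble rate at $T=m_s$ when $\kappa_H/m_s>2\times10^{-7}(m_s/{\rm TeV})^{1/2}$.

This decay is absent from the Boltzmann equations of [1], where $s$ freezes out and later decays entirely into $X$. The true branching ratio is at most $m_s^4/(4\kappa_H^2v_s^2)$, which is below $10^{-24}$ at their benchmark BP2. The late-decay contribution is therefore negligible. So is production from annihilations of frozen-out $\phi$, which carries a similar branching ratio.

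## 4 Freeze-in of $X$ across EWSB

### 4.1 Production rate

Let $\rho(P)=\frac12\int d^4x\,e^{iPx}\langle[s(x),s(0)]\rangle_T$ be the exact spectral function. For a pair of invariant mass $q$, the polarisation sum from (2.1) is $(q^4-4q^2m_X^2+12m_X^4)/v_s^2$. Multiplying by the two-body phase space gives $q^4f(q)/(8\pi v_s^2)$, where

$$f(q)=\left(1-r+\tfrac34r^2\right)\sqrt{1-r},\qquad r=\frac{4m_X^2}{q^2},$$

and $f=0$ for $q\le2m_X$. The factor 2 for two produced particles cancels the symmetry factor. At order $1/v_s^2$, and to all orders in every other coupling [10], the number of $X$ produced per unit time and volume is

$$R=\int_{P^0>0}\frac{d^4P}{(2\pi)^4}\,2n_B(P^0)\,\rho(P)\,\frac{q^4f(q)}{8\pi v_s^2},\qquad n_B(E)=\frac1{e^{E/T}-1}.$$

Write $P=qu$, where $u$ is a unit timelike vector of rapidity $\eta$ relative to the plasma, and define $d\mu_{T,\eta}=\rho(qu)\,dq^2/\pi$. Since $d^4P=2\pi q^2\sinh^2\eta\,dq^2d\eta$,

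$$R=\frac1{32\pi^3v_s^2}\int_0^\infty d\eta\,\sinh^2\eta\int d\mu_{T,\eta}\;q^6f(q)\,n_B(q\cosh\eta).\tag{4.1}$$

This includes the decays of $s$, $h_1$ and $h_2$, all scatterings, $\phi\phi\to XX$, and their medium corrections.

For every $T$ and $\eta$, $\mu_{T,\eta}$ is a probability measure. It is positive because $\rho\ge0$ at positive energy in equilibrium. To normalise it, go to the rest frame of $u$, where

$$\int d^3x\;i\langle[s(\tau,\mathbf x),s(0)]\rangle_T=\int d\mu_{T,\eta}\,\frac{\sin q\tau}{q}.\tag{4.2}$$

The canonical commutator is an operator identity in every frame. Differentiating at $\tau=0$ therefore gives $\int d\mu_{T,\eta}=1$.

The yield is $Y=\int dT\,\gamma R/T^6$. Here $\gamma=T^5/(\mathfrak s\bar{\mathcal H})$, $\mathfrak s$ is the entropy density, and $\bar{\mathcal H}$ is the Hubble rate divided by $1+\frac13\,d\ln g_*^s/d\ln T$.

Let $R_0$ and $Y_0$ be the values for a free $s$, that is, for $\mu$ concentrated at $q=m_s$. For constant $\gamma$, the integral $\int\sinh^2\eta/\cosh^5\eta\,d\eta=\pi/16$ gives the standard decay yield [3] with Bose statistics:

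$$Y_0=\frac{3\zeta(5)}{64\pi^2}\frac{\gamma f_sm_s}{v_s^2},\qquad\Omega_X^{(0)}h^2=2.05\times10^{22}\,g_X^2f_s\frac{m_s}{m_X}\left(\frac{106.75}{g_*}\right)^{3/2}.\tag{4.3}$$

We write $f_s$ and $r_s$ for $f$ and $r$ at $q=m_s$.

### 4.2 Euclidean input

The Laplace transform of (4.2) with weight $e^{-\sqrt a\,\tau}$ is the propagator at Euclidean virtuality $a$,

$$G(a)=\int\frac{d\mu_{T,\eta}}{q^2+a}\equiv\frac1{a+m_s^2+\delta(a)}.$$

In this section we fix the renormalised $m_s$ by requiring $\delta(m_s^2)=0$ at $T=0$. For $\xi=(q^2-m_s^2)/(q^2+a)$, the first two moments follow exactly from $G$ and $G'$:

$$d_1\equiv\int\xi\,d\mu=\frac{\delta}{a+m_s^2+\delta},\qquad d_2\equiv\int\xi^2d\mu=d_1^2+(1-d_1)^2\,\delta'(a).\tag{4.4}$$

The only information about the plasma that we need is

$$d(a,T)=\sup_\eta\,\max(|d_1|,d_2),\qquad a\ge m_s^2 .$$

By causality, $G(a)$ probes distances of order $a^{-1/2}$. If $m_s$ lies above the soft scales $gT$ and $m_{h_1}$, soft modes enter only through local expectation values. The leading one is $\langle H^\dagger H\rangle_T$, which is smooth through the crossover and known from the lattice [2]. Thus $d$ can be computed even where $\rho$ cannot.

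At leading order $\delta(a)=\Sigma_0(m_s^2)-\Sigma_T(a)$, where

$$\Sigma_T(a)=\frac{\kappa_H^2v(T)^2}{a+m_h^2(T)}+\sum_\chi\kappa_\chi^2\left[\int_{4m_\chi^2}^\infty\frac{dz}{32\pi^2}\frac{\sqrt{1-4m_\chi^2/z}}{z+a}+\int\frac{d^3p}{(2\pi)^3E_p}\frac{n_B(E_p)}{a+4(u\cdot p)^2}\right].\tag{4.5}$$

The sum runs over $\phi$ and the four real components of $H$. The divergence of the vacuum loop cancels in $\delta$.

The vacuum loops contribute at most $\kappa^2/(8\pi^2a)$ to $\delta'$. The other terms are positive superpositions of $1/(a+z)$ with $z\ge0$. Their total weight is

$$2\kappa_H^2\langle H^\dagger H\rangle_T+\kappa_\phi^2\langle\phi^2\rangle_T\le\kappa_H^2v^2+\kappa^2T^2/3 ,$$

since $v(T)\le v$ and each real scalar has a thermal variance of at most $T^2/12$. At this order, in either phase,

$$d(a,T)\le\bar d\equiv\frac1a\left[\frac{\kappa^2}{8\pi^2}\left(1+\ln\frac a{m_s^2}\right)+\frac{\kappa_H^2v^2}{m_s^2}+\frac{\kappa^2T^2}{3a}\right].\tag{4.6}$$

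Eq. (4.6) is the only step of this section that is perturbative in the bath couplings. Its relative corrections are further loop factors and powers of $\kappa^2/m_s^2$, which we have not computed.

### 4.3 The bound

**Case I ($m_s>2m_X$).** At every temperature, in any phase, and for any strength of the bath couplings,

$$\boxed{\;|R-R_0|\le\frac{\pi^3C}{226800}\,\frac{T^6}{v_s^2}\,d(m_s^2,T),\qquad C=990+\frac{430}L+\frac{240}{L^2},\quad L=\ln\frac{m_s}{2m_X}.\;}\tag{4.7}$$

The proof is in appendix A. It uses only the positivity and normalisation of $\mu$ and the two moments (4.4).

Now choose any $T_1$ above the crossover. Let $\Delta Y_{\rm EW}$ be the part of $Y-Y_0$ generated at $T<T_1$, with both yields computed for the true expansion history. Integrating (4.7), and bounding $Y_0$ from below by (4.3) with $\gamma=\gamma_{\min}$, gives

$$\boxed{\;\frac{|\Delta Y_{\rm EW}|}{Y_0}\le0.028\,\frac C{f_s}\,\frac{\bar T_1}{m_s}\,\sup_{T<T_1}d(m_s^2,T),\qquad\bar T_1=\int_0^{T_1}dT\,\frac{\gamma}{\gamma_{\min}}.\;}\tag{4.8}$$

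For constant $g_*$, $\bar T_1=T_1$. The left side contains every effect of EWSB on production: the opening of channels, SM masses, $h_1\to XX$, a level crossing of $h$ and $s$, and the non-perturbative dynamics of the crossover. These can redistribute spectral weight, but the total weight is one and its spread is limited by $d$.

The same method controls the entire thermal history if $a$ is allowed to grow with $T$. For constant $\gamma$, and provided $d\le\bar d$, appendix A gives

$$\left|\frac Y{Y_0}-1\right|\le\frac1{f_s(1-r_s)^2}\left(4.4\,\frac{\kappa^2}{m_s^2}+85\,\frac{\kappa_H^2v^2}{m_s^4}\right).\tag{4.9}$$

**Case II ($m_s<2m_X$).** Here $R_0=0$. For $a=m_s^2$, production requires $\xi\ge\xi_0=(4m_X^2-m_s^2)/(4m_X^2+m_s^2)$. By Chebyshev's inequality, this region has weight at most $d/\xi_0^2$.

For $T\le m_X/3$, the function $q^6n_B(q\cosh\eta)$ decreases for $q\ge2m_X$. Using $f\le1$ and $\int\sinh^2\eta\,e^{-x\cosh\eta}d\eta=K_1(x)/x$ in (4.1),

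$$R\le\frac{d(m_s^2,T)}{\xi_0^2}\,\frac{m_X^5T}{\pi^3v_s^2}\sum_{j\ge1}\frac{K_1(2jm_X/T)}j .\tag{4.10}$$

For $m_X\gg T_{\rm EW}$, production during and after the crossover is thus exponentially small, whatever the plasma does. Unlike (4.7), this is only an upper bound on the rate.

### 4.4 Phenomenology

Table 1 evaluates the bounds of Case I with $d=\bar d$.

| $m_s$ | $\kappa_H=\kappa_\phi$ | $\bar d(m_s^2,T_1)$ | $T<T_1$, eq. (4.8) | all $T$, eq. (4.9) |
|---|---|---|---|---|
| 300 GeV | 3 GeV | $8.7\times10^{-5}$ | 0.24% | 0.73% |
| 1 TeV | 30 GeV | $8.4\times10^{-5}$ | 0.07% | 1.2% |
| 4 TeV | 100 GeV | $1.3\times10^{-5}$ | 0.003% | 0.42% |
| 4 TeV | 1 TeV | $1.3\times10^{-3}$ | 0.26% | 42% |

*Table 1. Upper bounds on the relative change of the yield, for $m_X=m_s/10$, $T_1=200$ GeV and constant $g_*$.*

In the first row most of the production takes place after EWSB, yet the free result holds to better than one percent. In the last row the bound on the whole history is weak, but the effect of EWSB is still tightly limited.

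The fraction of $Y_0$ produced after EWSB is

$$\frac2{3\pi\zeta(5)}\sum_{j\ge1}\frac1j\int_{m_s/T_{\rm EW}}^\infty dx\,x^3K_1(jx).$$

It is independent of $m_X$ and is below $1\%$ for $m_s\ge1.5$ TeV. In Case I this replaces the two bEWSB conditions $m_X\gtrsim160$ GeV and $m_s\gtrsim4$ TeV of [1].

## 5 Freeze-out of $\phi$ across EWSB

Annihilation samples a narrow energy window, which two moments cannot resolve. Here we use the OPE, so the result is an asymptotic expansion and not an inequality. We take $m_\phi,m_s\gg T,v$, away from the resonance $m_s=2m_\phi$ and the threshold $m_s=m_\phi$.

The inclusive rate is then a sum of local gauge-invariant operators with coefficients that do not depend on the state [13]. The only SM operator of dimension two is $H^\dagger H$, and the next ones with non-zero expectation value have dimension four. Hence, in either phase,

$$\sigma v_{\rm rel}=(\sigma v_{\rm rel})_{\rm vac}\Big|_{m_\phi(T)}+\sigma_1\left(\langle H^\dagger H\rangle_T-\frac{v^2}2\right)+\dots\tag{5.1}$$

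The first term is the ordinary broken-phase cross section, evaluated at $m_\phi^2(T)=m_\phi^2+\lambda_e(\langle H^\dagger H\rangle_T-v^2/2)$. We define

$$E=2m_\phi,\quad\Delta=\frac1{E^2-m_s^2},\quad\Lambda=\lambda_{\phi H}+\kappa_H\kappa_\phi\Delta,\quad\lambda_e=\lambda_{\phi H}-\frac{\kappa_H\kappa_\phi}{m_s^2},\quad\lambda=\lambda_H-\frac{\kappa_H^2}{2m_s^2}.$$

Since $\sigma_1$ does not depend on the state, it can be matched in the vacuum. At tree level and at threshold, appendix B gives

$$\begin{aligned}4\pi E^4\sigma_1={}&\Lambda^2\left[c_{\rm SM}+\kappa_H^2\left(\frac4{m_s^2}+4\Delta-\frac{E^2}{m_s^4}\right)\right]-4\Lambda\lambda_e^2\\&+(E^2-m_s^2)_+\left[\kappa_H\Lambda\left(\frac1{m_s^2}+\frac1{E^2}\right)-4\kappa_\phi\lambda_e\Delta\right]^2+\frac{E^2}2\,\frac{\partial(A_{22}^2\beta_{22})}{\partial v^2}\bigg|_{v=0},\end{aligned}\tag{5.2}$$

$$c_{\rm SM}=6\lambda+3y_t^2-\tfrac94g^2-\tfrac34g'^2 .$$

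Here $(x)_+=\max(x,0)$. The last term is present only for $m_\phi>m_s$, and $A_{22}$ is given in (B.1). With weak-scale couplings, $c_{\rm SM}\simeq2.4$.

For $m_s\gg m_\phi$, the second term of (5.1) is a relative correction

$$(c_{\rm SM}-4\lambda_e)\,\frac{\langle H^\dagger H\rangle_T-v^2/2}{4m_\phi^2}.$$

At $m_\phi=4$ TeV, where freeze-out coincides with the crossover, the fraction has magnitude at most $4.7\times10^{-4}$. This agrees with the smallness found in [9]. Sommerfeld corrections from Higgs exchange arise at one loop with the same power of $1/m_\phi$ and are not included.

Inserting the thermal Higgs mass into the phase space of $\phi\phi\to HH^\dagger$ would give $-(6\lambda+3y_t^2+\frac94g^2+\frac34g'^2)$ in place of $c_{\rm SM}$. That prescription omits thermal corrections of the same order and gets the sign of this coefficient wrong.

## 6 Putting WIMP and FIMP together

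In Case I, one relic density condition covers all four orderings:

$$2.05\times10^{22}\,g_X^2f_s\frac{m_s}{m_X}\left(\frac{106.75}{g_*}\right)^{3/2}+\Omega_\phi^{\rm vac}h^2\,(m_\phi,m_s,\lambda_{\phi H},\kappa_H,\kappa_\phi)=0.120 .\tag{6.1}$$

Here $\Omega_\phi^{\rm vac}$ is computed with zero-temperature cross sections. The corrections are controlled by (4.8), (4.9) and, within its range of validity, (5.1). As a check of normalisation, the first term gives $0.057$ and $0.111$ at BP2 and BP3 of [1], where $0.0571$ and $0.1112$ were found numerically.

Direct search does not distinguish the orderings either. In [1], mixing is set to zero when the $s$ particles have decayed before EWSB. Mixing, however, is a property of the mass matrix $\mathcal M^2$ and does not depend on whether $s$ particles are present. The tree-level nucleon amplitude is always proportional to

$$\left[(\mathcal M^2)^{-1}\begin{pmatrix}\lambda_{\phi H}v\\ \kappa_\phi\end{pmatrix}\right]_h=\frac{\lambda_e\,v\,m_s^2}{m_{h_1}^2m_{h_2}^2},\qquad\mathcal M^2=\begin{pmatrix}2\lambda_Hv^2&\kappa_Hv\\ \kappa_Hv&m_s^2\end{pmatrix}.\tag{6.2}$$

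This rules out the three decay-dominated bEWSB benchmarks of [1]:

- BP1 has $\sin\theta\simeq0.45$ and $\lambda_H\simeq100$, violating the mixing and perturbativity limits used there.
- BP2 and BP3 have $\lambda_e\simeq-6.6$ and $-7.6$, against $\lambda_{\phi H}=0.1$. With the quoted WIMP fractions, their effective cross sections become $4\times10^{-45}$ and $1\times10^{-45}\ {\rm cm}^2$. The LZ limit at these masses is about $2\times10^{-46}\ {\rm cm}^2$ [14].

## 7 Summary and Conclusions

We have bounded the effect of EWSB on freeze-in without computing the real-time spectrum of the plasma. Eqs. (4.7), (4.8) and (4.10) hold to all orders in the bath couplings. Turning them into numbers takes one Euclidean quantity, which we evaluated at leading order. For the examples in table 1, the effect is well below the observational uncertainty. For a heavy WIMP, the leading effect is a smooth function of the Higgs condensate with coefficient (5.2). In these regimes EWSB does not divide the parameter space into distinct regions.

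The freeze-in bound weakens near $m_s=2m_X$ and for a dark Higgs much lighter than the weak scale, and it is one-sided when the decay is closed. Higher moments of the same measure could improve these cases. The method needs only a thermalised scalar mediator with a canonical commutator, so it extends to scalar and fermionic FIMPs by changing the kernel.

## A Proof of the freeze-in bounds

### A.1 A two-moment inequality

Put $a=m_s^2+2b$ with $b\ge0$, and

$$\ell=\tfrac12\ln\frac{q^2+b}{m_s^2+b},\qquad\text{so that}\quad\xi=\tanh\ell .$$

A dot denotes $d/d\ell$, and a subscript 0 the value at $\ell=0$. Suppose that a function $F$ satisfies

$$|F-F_0|\le U_0,\qquad|\dot F_0|\le U_1,\qquad|F-F_0-\dot F_0\ell|\le U_2\ell^2 .$$

From $\coth^2\ell=1+1/\sinh^2\ell$ we have the identity

$$\frac{F-F_0-\dot F_0\xi}{\xi^2}=(F-F_0)+\frac{F-F_0-\dot F_0\ell}{\sinh^2\ell}-\dot F_0\,\frac{\sinh\ell\cosh\ell-\ell}{\sinh^2\ell}.$$

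The last fraction is odd in $\ell$. It lies in $[0,1]$ for $\ell>0$, because $\sinh\ell\,(\cosh\ell-\sinh\ell)=\frac12(1-e^{-2\ell})\le\ell$. The right side is therefore at most $U_0+U_2+U_1$ in magnitude. Multiplying by $\xi^2$ and integrating against $\mu$,

$$\left|\int F\,d\mu-F_0\right|\le(U_0+2U_1+U_2)\,d(a,T).\tag{A.1}$$

### A.2 The threshold factor

The threshold lies at $\ell=-L_b$, where $L_b=\frac12\ln[(m_s^2+b)/(4m_X^2+b)]$. Above it, with $D=q\,\partial_q$,

$$Df=\frac{rN}{\sqrt{1-r}},\qquad D^2f=-\frac{rP}{(1-r)^{3/2}},$$

$$N=3-6r+\tfrac{15}4r^2,\qquad P=6-27r+\tfrac{81}2r^2-\tfrac{75}4r^3 .$$

On $[0,1]$, $N\ge0.6$, and $P$ has minimum $0.27$ at $r=0.52$. Since $d/d\ell=(1+b/q^2)D$,

$$\ddot f=\left(1+\frac b{q^2}\right)\left[\left(1+\frac b{q^2}\right)D^2f-\frac{2b}{q^2}Df\right]\le0 .$$

So $f$ is increasing and concave for $\ell>-L_b$, vanishes below that point, and is at most 1. All secant slopes from $\ell=0$ therefore lie in $[0,1/L_b]$, as does $\dot f_0$. For $|\ell|\ge L_b/2$ this gives $|f-f_0-\dot f_0\ell|\le|\ell|/L_b\le2\ell^2/L_b^2$.

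For $|\ell|<L_b/2$ we use instead

$$|\ddot f|\le\frac{r\sqrt{1-r}\,[P+2(1-r)N]}{\left(1-e^{-2(\ell+L_b)}\right)^2}\le\left(1+\frac1{L_b}\right)^2,$$

where the numerator has maximum $0.93$ at $r=0.19$. Taylor's theorem then covers this range. Altogether,

$$|f-f_0|\le\frac{|\ell|}{L_b},\qquad|f-f_0-\dot f_0\ell|\le\left(1+\frac2{L_b^2}\right)\ell^2 .\tag{A.2}$$

### A.3 The thermal kernel

Expand $n_B(q\cosh\eta)=\sum_{j\ge1}e^{-q/t}$, with $t=T/(j\cosh\eta)$. Each term of the kernel in (4.1) equals $t^6F$, where $F=wf$, $w=x^6e^{-x}$ and $x=q/t$.

Choose $b=\nu t^2$ and write $k=1+\nu/x^2$. Then $0\le w\le6^6e^{-6}<116$, and

$$\dot w=k(6-x)w,\qquad\ddot w=k\left[(x-4)(x-9)+\frac\nu{x^2}(x-3)(x-8)\right]w .$$

We combine (A.2) with the identity

$$F-F_0-\dot F_0\ell=f\,(w-w_0-\dot w_0\ell)+\dot w_0\ell\,(f-f_0)+w_0(f-f_0-\dot f_0\ell).$$

This allows the choices

$$U_0=116,\qquad U_1=|\dot w_0|+\frac{w_0}{L_b},\qquad U_2=\tfrac12\sup|\ddot w|+\frac{|\dot w_0|}{L_b}+w_0\left(1+\frac2{L_b^2}\right),$$

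so that

$$U_0+2U_1+U_2\le232+2\sup|\dot w|+\tfrac12\sup|\ddot w|+\frac{2w_0+|\dot w_0|}{L_b}+\frac{2w_0}{L_b^2}.\tag{A.3}$$

**Proof of (4.7).** Take $\nu=0$, so that $a=m_s^2$ and $L_b=L$. The extrema of $\dot w$ are at $x=4$ and $9$, and $|\dot w|<197$. Those of $\ddot w$ solve $x^3-21x^2+127x-216=0$, so $x=2.90$, $6.34$ or $11.77$, and $|\ddot w|<714$.

The right side of (A.3) is then at most $983+429/L+232/L^2<C$. Apply (A.1) to each term of (4.1) and sum, using

$$\sum_j\int d\eta\,\sinh^2\eta\;t^6=\tfrac2{15}\,\zeta(6)\,T^6,\qquad\frac{2\zeta(6)}{15\cdot32\pi^3}=\frac{\pi^3}{226800}.\qquad\blacksquare$$

**Proof of (4.9).** Take $\nu=18$, so that $a=m_s^2+36t^2$. From $-\ln(1-y)\ge y$ we have $1/L_b\le2k_0/(1-r_s)$. The required one-variable maxima are:

| function | $\lvert\dot w\rvert$ | $\lvert\ddot w\rvert$ | $kw$ | $k\lvert\dot w\rvert$ | $k^2w$ |
|---|---|---|---|---|---|
| maximum near $x=$ | 3.45 | 1.47 | 5.2 | 2.3 | 3.76 |
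| upper bound | 344 | 2220 | 182 | 1070 | 341 |

The right side of (A.3) is thus at most

$$2030+\frac{2868}{1-r_s}+\frac{2728}{(1-r_s)^2}<C'\equiv\frac{7700}{(1-r_s)^2}.$$

Now change variable from $T$ to $t$ in the yield. Each pair $(j,\eta)$ has weight proportional to $j^{-5}\sinh^2\eta/\cosh^5\eta$. Its free contribution is $\int dt\,F_0=24f_sm_s$, and its error is at most $C'\int dt\,\bar d$, where

$$\int_0^\infty dt\,\bar d=\frac\pi{12m_s}\left[(1+2\ln2)\frac{\kappa^2}{8\pi^2}+\frac{\kappa_H^2v^2}{m_s^2}\right]+\frac{\pi\kappa^2j^2\cosh^2\eta}{2592\,m_s}.$$

The weighted mean of $j^2\cosh^2\eta$ is $4\zeta(3)/\zeta(5)=4.64$. The relative error is therefore at most

$$\frac{C'}{f_s}\left(5.65\times10^{-4}\,\frac{\kappa^2}{m_s^2}+0.011\,\frac{\kappa_H^2v^2}{m_s^4}\right),$$

which implies (4.9). $\blacksquare$

## B Matching the condensate coefficient

We expand the vacuum cross section at threshold to order $v^2$, first with gauge and Yukawa couplings switched off. To this order

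$$\theta=\kappa_Hv/m_s^2,\qquad m_{h_1}^2=2\lambda v^2,\qquad m_{h_2}^2=m_s^2(1+\theta^2).$$

The $\phi\phi h_1$ and $\phi\phi h_2$ couplings are $g_1=\lambda_ev$ and $g_2=\kappa_\phi(1-\theta^2/2)+\theta\lambda_{\phi H}v$.

The $s$-channel exchange follows from solving $(E^2-\mathcal M^2)\chi=(\lambda_{\phi H}v,\kappa_\phi)^T$. This gives $\chi_h=\Lambda v/E^2$ and $\chi_s=\Delta(\kappa_\phi+\kappa_Hv\chi_h)$. Including the contact term, and up to an overall sign, the amplitudes into a Goldstone pair, $hh$ and $hs$ are

$$A_G=\Lambda\left[1+(2\lambda_H+\kappa_H^2\Delta)\frac{v^2}{E^2}\right],\qquad A_{hh}=A_G+4\lambda_H\Lambda\frac{v^2}{E^2},\qquad A_{hs}=\frac{\kappa_H\Lambda v}{E^2}.$$

We rotate to the mass basis and add $\phi$ exchange, which contributes $-4g_ig_j/(E^2-m_{h_i}^2-m_{h_j}^2)$:

$$\begin{aligned}A_{11}&=(1-\theta^2)A_{hh}-2\theta A_{hs}-4g_1^2/E^2,\\A_{12}&=\theta\Lambda+A_{hs}-4g_1\kappa_\phi\Delta,\\A_{22}&=\theta^2\Lambda+2\theta A_{hs}-4g_2^2/(E^2-2m_{h_2}^2).\end{aligned}\tag{B.1}$$

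The phase-space factors are $\beta_{ii}=(1-4m_{h_i}^2/E^2)^{1/2}$ and $\beta_{12}=1-m_s^2/E^2$. Summing over open channels,

$$16\pi E^2\sigma v_{\rm rel}=3A_G^2+A_{11}^2\beta_{11}+2A_{12}^2\beta_{12}+A_{22}^2\beta_{22}+\frac{4\Lambda^2}{E^2}\left(3m_t^2-3m_W^2-\tfrac32m_Z^2\right).$$

The last term restores the $t\bar t$ channel and the factors $(1-4x+12x^2)\sqrt{1-4x}\simeq1-6x$ of the $WW$ and $ZZ$ channels, with $x=m_{W,Z}^2/E^2$. The first two terms sum to

$$4\Lambda^2+\frac{v^2}{E^2}\left\{\Lambda^2\left[20\lambda+2\kappa_H^2\left(\frac4{m_s^2}+4\Delta-\frac{E^2}{m_s^4}\right)\right]-8\Lambda\lambda_e^2\right\}.$$

Part of this belongs to the unit operator. Its $\mu_H^2$ dependence is fixed by the symmetric-phase result $4\Lambda^2(1-4\mu_H^2/E^2)^{1/2}$. With $\mu_H^2=-\lambda v^2$ for the effective mass parameter, it accounts for $8\lambda$ of the $20\lambda$. Replacing $v^2$ by $2\langle H^\dagger H\rangle$ in the remainder gives (5.2).

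The renormalisation group gives an independent check of $c_{\rm SM}$. The Euclidean correlator of $H^\dagger H$ contains

$$\frac{2\langle H^\dagger H\rangle}{Q^2}\left(1+\frac{\gamma_m}2\ln\frac{Q^2}{\bar\mu^2}\right),\qquad\gamma_m=\frac{12\lambda+6y_t^2-\frac92g^2-\frac32g'^2}{16\pi^2},$$

where $\gamma_m$ is the anomalous dimension of $\mu_H^2$. At $Q^2=-E^2-i0$, the imaginary part is $\pi\gamma_m\langle H^\dagger H\rangle/E^2$. Dividing by the leading spectral function $1/(8\pi)$ gives the coefficient $8\pi^2\gamma_m=c_{\rm SM}$.
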